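\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\EG}{\mathsf{E}}
\newcommand{\CG}{\mathsf{G}}
\newcommand{\CC}{\mathsf{X}}
\newcommand{\St}{\operatorname{St}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[Hyperbolicity of cluster complexes]{Hyperbolicity of cluster complexes in right-angled cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster complex of a cluster algebra generalizes the arc complex of a surface, which is Gromov hyperbolic. We prove hyperbolicity for every skew-symmetrizable cluster algebra with no rank two subpattern of type $A_2$, $B_2$ or $G_2$. For these algebras the cluster complex is quasi-isometric to a tree, with a hyperbolicity constant that does not depend on the algebra, and the exchange graph is the $1$-skeleton of a CAT(0) cube complex. When the exchange matrix is connected we also obtain a formula for distances, up to bounded factors. It follows that an element of the cluster modular group acts loxodromically exactly when none of its positive powers fixes a cluster variable.
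\end{abstract}

\maketitle

\section*{Introduction}

The clusters of a cluster algebra \cite{FZ1} are the maximal simplices of a simplicial complex, called the cluster complex \cite{FZ2}. For the algebra of an unpunctured marked surface this is the arc complex \cite{FST}. Masur and Minsky \cite{MM} proved that curve complexes are Gromov hyperbolic, and that pseudo-Anosov mapping classes act on them loxodromically. Hyperbolicity of arc complexes was proved in \cite{MS}, and with a uniform constant in \cite{HPW}.

Ishibashi \cite{I} used the action on the cluster complex to carry the Nielsen--Thurston classification over to the cluster modular groups of Fock and Goncharov \cite{FG}. This leads to the problem of finding out whether the theorems of Masur and Minsky carry over as well. The known proofs rely on a surface, and most cluster algebras have none. As far as we know, the other cases that were understood are those in which the exchange graph has been described explicitly, such as the trees found by Warkentin \cite{W}.

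We solve this problem for the cluster algebras in which no exchange matrix has a pair of entries with $|b_{ij}b_{ji}|\in\{1,2,3\}$. We call them \emph{right-angled}, by analogy with Coxeter groups. They exist in every rank and need not be acyclic or of finite mutation type. For example, $2B$ defines such an algebra for every skew-symmetrizable integer matrix $B$. We show that their cluster complexes are quasi-isometric to trees, and we determine the loxodromic elements. We do not settle the problem for the remaining cluster algebras.

The method is to evaluate all cluster variables at the point where the variables of one chosen seed equal $1$. The values are positive integers, and they behave like Markov numbers: repeatedly replacing a variable by a smaller one always leads back to the chosen seed, along a shortest path. Descents of Markov type were used for the entries of exchange matrices in \cite{BBH} and \cite{W}. Applied to the cluster variables, the descent gives a CAT(0) cube complex. We then use the walls of this complex, in the sense of Sageev \cite{Sa}. The passage from walls to a quasi-tree is modelled on Hagen's theorem on contact graphs \cite{Hagen}.

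Throughout the paper the rank $n$ is at least $2$.

\section{Background}

We fix notation and list the results that we quote.

\subsection{Seeds and mutations}
A seed consists of a free generating set $\{x_1,\dots,x_n\}$ of a field of rational functions over $\mathbb Q$, called its cluster, and a skew-symmetrizable integer matrix $B=(b_{ij})$. Seeds that differ by a renumbering are identified. Write $[a]_+=\max(a,0)$. The mutation $\mu_k$ replaces $x_k$ by the element $x_k'\neq x_k$ given by
\begin{equation}\label{exch}
x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}.
\end{equation}
It changes the signs in row $k$ and column $k$ of $B$, and replaces every other entry $b_{ij}$ by $b_{ij}+\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$. We fix one seed and consider only the seeds obtained from it by iterated mutation. The elements of their clusters are the cluster variables, or simply \emph{variables}. We write $x\in t$ if $x$ belongs to the cluster of the seed $t$. By the Laurent phenomenon \cite{FZ1}, every variable is a Laurent polynomial with integer coefficients in the cluster of any seed.

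Two indices $i,j$ of a seed, or the corresponding variables, are \emph{joined} if $b_{ij}\neq0$. The algebra is \emph{connected} if the graph defined by this relation is connected. This does not depend on the seed.

If $i\neq j$ are not joined, then $\mu_i$ changes neither row $j$ nor column $j$. Hence it does not change $x_j'$, and $\mu_i\mu_j=\mu_j\mu_i$ on the given seed.

\subsection{Two graphs and a cube complex}
The \emph{exchange graph} $\EG$ has the seeds as vertices and the mutations as edges. Its distance is denoted by $d_\EG$. The \emph{star} $\St(x)$ of a variable $x$ is the full subgraph on the seeds containing $x$.

The \emph{compatibility graph} $\CG$ has the variables as vertices, two of them being adjacent if they lie in a common cluster. It is the $1$-skeleton of the cluster complex. It is connected since $n\geq2$, and its distance is denoted by $d$.

Mutating a seed at the subsets of a set of $r$ pairwise unjoined indices gives $2^r$ distinct seeds, which form the $1$-skeleton of an $r$-cube in $\EG$. Filling in all these cubes gives a cube complex $\CC$. A \emph{square} always means one of its $2$-cubes. A \emph{square move} replaces two consecutive sides of a square, traversed by a path, with the other two sides.

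\subsection{Right-angled cluster algebras}
The algebra is \emph{right-angled} if in every seed, any two joined indices satisfy $|b_{ij}b_{ji}|\geq4$. The following are examples.
\begin{itemize}
\item[(i)] All entries of $B$ are divisible by a fixed integer $e\geq2$. Mutation preserves this property.
\item[(ii)] $B$ is the matrix of an acyclic quiver and has no entry $\pm1$. Indeed, in any seed the $c$-vectors are real roots \cite{ST}, and $|b_{ij}|=|(c_i,c_j)|$ for $i\neq j$ \cite{Se}. An entry $\pm1$ would give two reflections whose product has order $3$. The Weyl group is a right-angled Coxeter group, so it has no such element.
\item[(iii)] $B$ is the matrix of a quiver with three vertices that is not mutation equivalent to an acyclic quiver. Then all arrow multiplicities in the mutation class are at least $2$ \cite{BBH}.
\end{itemize}

\subsection{Cluster modular groups}
The cluster modular group $\Gamma$ consists of the automorphisms of the ambient field that carry the cluster of one seed to the cluster of a seed with the same matrix \cite{ASS,FG}. It acts on $\EG$, $\CC$ and $\CG$. The stabilizer of a seed permutes its cluster faithfully, so it is finite.

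An element $\gamma$ is \emph{loxodromic} if its translation length $\lim_{N\to\infty}d(y,\gamma^Ny)/N$ is positive. Here $y$ is any variable. A loxodromic element is \emph{WPD} \cite{BF} if for each $r$ there is an $N$ such that only finitely many $g\in\Gamma$ move both $y$ and $\gamma^Ny$ by at most $r$. Neither notion depends on $y$.

\subsection{Results from geometric group theory}
We use the following four theorems.
\begin{itemize}
\item[(G1)] A finite-dimensional cube complex whose vertex links are flag complexes is CAT(0) if and only if it is simply connected (Gromov; see \cite[Chapter II.5]{BH}).
\item[(G2)] Let $Y$ be a geodesic space. Suppose there is a constant $\Delta$ such that any two points have a midpoint which is within distance $\Delta$ of every path between them. Then $Y$ is quasi-isometric to a tree \cite[Theorem 4.6]{M}.
\item[(G3)] Let $\gamma$ be an automorphism of a CAT(0) cube complex, no power of which interchanges the two sides of a hyperplane. Then $\gamma$ fixes a vertex, or it acts by a nonzero translation on a bi-infinite geodesic of the $1$-skeleton \cite{Haglund}.
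\item[(G4)] A group acting on a hyperbolic space with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic \cite[Theorem 1.2]{O}.
\end{itemize}

\section{The problem and the main statements}\label{problem}

The model case is the quiver with three vertices and a cycle of double arrows. Its compatibility graph is the Farey graph. When the initial variables are set equal to $1$, the clusters become Markov triples. At most one of the three mutations of a triple makes it smaller, and for this reason the exchange graph is a tree. Each edge of that tree then gives a separating set of bounded diameter in the Farey graph.

In higher rank several mutations of a seed can decrease it. We will see that in a right-angled algebra they commute, and that this is enough to produce separating sets.

Fix a seed $s$, called the \emph{base}. For a variable $x$, let $|x|$ be the value of its Laurent expansion in $s$ when all variables of $s$ are set equal to $1$. This is an integer by the Laurent phenomenon. It is positive, by \eqref{exch} and induction on the number of mutations. Hence $|x|\geq1$. Everything rests on the following inequality.

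\begin{lem}\label{key}
Let $x,y$ be joined variables of a seed in a right-angled algebra, and let $x',y'$ be the variables which replace them under mutation of this seed. Then $|x'|>|x|$ or $|y'|>|y|$.
\end{lem}

\begin{proof}
Let $a$ be the exponent of $y$ in the exchange relation for $x$, and $b$ the exponent of $x$ in the exchange relation for $y$. Then $ab\geq4$. All values are at least $1$ and the right-hand side of \eqref{exch} has two terms, so
\[
|x|\,|x'|>|y|^a\qquad\text{and}\qquad |y|\,|y'|>|x|^b.
\]
If $|x'|\leq|x|$ and $|y'|\leq|y|$, then $|x|^4>|y|^{2a}>|x|^{ab}\geq|x|^4$, which is absurd.
\end{proof}

Our first theorem describes the exchange graph.

\begin{thm}\label{cube}
The complex $\CC$ is CAT(0) if and only if the cluster algebra is right-angled.
\end{thm}

The second theorem is the main result.

\begin{thm}\label{hyp}
Let $y,z$ be variables of a right-angled cluster algebra. Every path in $\CG$ from $y$ to $z$ passes within distance $7/2$ of every point of every geodesic from $y$ to $z$. Consequently $\CG$ is quasi-isometric to a tree, and it is Gromov hyperbolic with a constant independent of the algebra and of its rank.
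\end{thm}

If the algebra is not connected, then $\CG$ is a join and has diameter at most $2$. In the connected case the third theorem shows that $\CG$ is unbounded, and computes its distances. Call a path in $\EG$ \emph{full} if its first and last seeds have no variable in common.

\begin{thm}\label{dist}
Assume that the algebra is right-angled and connected. Consider a geodesic in $\EG$ from $s$ to $t$, and let $m$ be the largest number of pairwise edge-disjoint full subpaths in it. Then for all $y\in s$ and $z\in t$,
\[
\frac{m}{2n}-1\ \leq\ d(y,z)\ \leq\ 2m+2.
\]
Moreover, $\CG$ has infinite diameter.
\end{thm}

The three proofs share one inductive argument, which we give first.

\section{The descent step}

In this section the algebra is right-angled.

Choose a base $s$ and an enumeration of all variables which begins with the variables of $s$. Write $x\prec y$ if $|x|<|y|$, or if $|x|=|y|$ and $x$ is listed before $y$. This is a well-ordering whose first $n$ elements are the variables of $s$. A mutation replacing $x$ by $x'$ is \emph{descending} if $x'\prec x$. Every edge of $\EG$ is descending in exactly one direction. No mutation of $s$ is descending.

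\begin{prop}\label{descent}
Let $s$ be any seed.
\begin{itemize}
\item[(a)] A descending mutation lowers the distance to $s$ by exactly $1$. Thus the geodesics ending at $s$ are the descending paths ending at $s$.
\item[(b)] If two different mutations of a seed both lead closer to $s$, then they are mutations at unjoined variables.
\item[(c)] The complex $\CC$ is simply connected.
\item[(d)] Every geodesic between two seeds of $\St(x)$ lies in $\St(x)$.
\end{itemize}
\end{prop}

\begin{proof}
Along a descending path, the variable in each of the $n$ positions can only decrease in a well-ordering. So there is no infinite descending path. By Lemma \ref{key}, two different descending mutations of a seed take place at unjoined variables.

We claim that any two maximal descending paths from a seed $t$ are related by square moves. As in Newman's diamond lemma \cite{N}, we use well-founded induction, and assume the claim for all seeds reached from $t$ by one descending mutation. If $t$ has no descending mutation there is nothing to prove. If the two paths have the same first edge, the induction hypothesis applies.

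Otherwise they begin with $\mu_i$ and $\mu_j$, where $i\neq j$ are not joined. Put $u=\mu_i\mu_jt=\mu_j\mu_it$. Opposite sides of this square exchange the same two variables, so both paths
\[
t\to\mu_it\to u\qquad\text{and}\qquad t\to\mu_jt\to u
\]
are descending. Continue both by the same maximal descending path from $u$. The resulting paths differ by one square move. By the induction hypothesis at $\mu_it$ and at $\mu_jt$, they are related to the two given paths. This proves the claim.

In particular, all maximal descending paths from $t$ have the same length $h(t)$ and the same endpoint $e(t)$. If $t\to t'$ is descending, then $e(t)=e(t')$ and $h(t)=h(t')+1$. Since $\EG$ is connected and $e(s)=s$, we get $e(t)=s$ for all $t$. Hence $d_\EG(t,s)\leq h(t)$. The opposite inequality holds because $h(s)=0$ and $h$ changes by $1$ along each edge. This proves (a), and (b) follows.

For (c), choose for each seed $t$ a descending path $p_t$ to $s$. For each descending edge $t\to t'$, this edge followed by $p_{t'}$ is homotopic to $p_t$ in $\CC$, by the claim. The loops formed by these pairs of paths generate the fundamental group of $\CC$, so that group is trivial.

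For (d), take the endpoint of the geodesic as the base, and put $x$ first in the enumeration. The geodesic is descending by (a), so it never removes $x$.
\end{proof}

Part (d) is known for all skew-symmetrizable cluster algebras \cite{FGL}. Note that (b) does not mention the ordering, so we may apply it with a different base each time.

A \emph{wall} is a class of the equivalence relation on edges of $\EG$ generated by being opposite sides of a square. Walls correspond to the hyperplanes of $\CC$. All edges of a wall exchange the same two variables $x,x'$, which we call its \emph{labels}. Each of these edges has an $x$-end and an $x'$-end. Two different walls are \emph{transverse} if some square has sides in both. A wall \emph{meets} $\St(y)$ if one of its edges lies in $\St(y)$. In that case $y$ is different from both labels and is adjacent to both in $\CG$.

\begin{lem}\label{walls}
Let $H$ be a wall with labels $x,x'$.
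\begin{itemize}
\item[(a)] The $x$-ends of any two edges of $H$ are connected by a path which crosses only walls transverse to $H$.
\item[(b)] The seeds are divided into two \emph{sides}, one containing all $x$-ends and the other all $x'$-ends of edges of $H$, so that $H$ is the set of edges between the sides.
\item[(c)] A geodesic crosses $H$ at most once. An edge of $H$ at a seed $t$ leads closer to a seed $q$ if and only if $H$ separates $t$ from $q$.
\item[(d)] Let $z_0,\dots,z_r$ be a path in $\CG$, and let $s\in\St(z_0)$ and $t\in\St(z_r)$. If $H$ separates $s$ from $t$, then $H$ meets some $\St(z_j)$.
\end{itemize}
\end{lem}

\begin{proof}
If two edges of $H$ are opposite in a square, their $x$-ends are connected by a third side of the square. That side keeps $x$, so it does not belong to $H$, and its wall is transverse to $H$. This gives (a).

Count a crossing of $H$ as $+1$ if it replaces $x$ by $x'$, and as $-1$ in the other direction. The total around any square is $0$. By Proposition \ref{descent}(c), there is an integer function on seeds which changes by these amounts across $H$ and does not change along other edges. By (a) it has the same value on all $x$-ends. Since $\EG$ is connected, it takes only two values. This gives (b).

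A geodesic is descending when its endpoint is the base. So it can cross $H$ in only one direction, and hence at most once by (b). It follows that the distance between two seeds is the number of walls separating them. This gives (c).

Stars are connected by Proposition \ref{descent}(d), and $\St(z_{j-1})$ intersects $\St(z_j)$. So there is a path from $s$ to $t$ each of whose edges lies in some $\St(z_j)$. It must cross $H$, which gives (d).
\end{proof}

We will also use two immediate consequences. If $H$ does not meet $\St(y)$, then $\St(y)$ lies on one side of $H$. If $H$ and $K$ are transverse, then each side of $H$ intersects each side of $K$.

\section{Proofs of the main results}

We now prove the theorems of Section \ref{problem}, and then apply them to the cluster modular group.

\begin{proof}[Proof of Theorem \ref{cube}]
The link of a seed in $\CC$ is the complex of sets of pairwise unjoined indices, which is flag. If the algebra is right-angled, then $\CC$ is CAT(0) by Proposition \ref{descent}(c) and (G1).

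Otherwise some seed has $|b_{ij}b_{ji}|\in\{1,2,3\}$. Alternating $\mu_i$ and $\mu_j$ gives a cycle in $\EG$ of length $\ell=5$, $6$ or $8$, involving $\ell$ distinct exchanged variables \cite[Sections 6 and 7]{FZ1}. If these are $y_1,\dots,y_\ell$ in cyclic order, the steps replace $y_{a-1}$ by $y_{a+1}$. For a closed path, consider the number of steps replacing $y_1$ by $y_3$, minus the number of steps replacing $y_3$ by $y_1$. This is $0$ for the boundary of any square, and $1$ for our cycle. So $\CC$ is not simply connected.
\end{proof}

For the rest of the section the algebra is right-angled.

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $y=y_0,\dots,y_r=z$ be a geodesic in $\CG$, and let $P$ be any edge path from $y$ to $z$. Choose a geodesic $t_0,\dots,t_N$ in $\EG$ with $y\in t_0$ and $z\in t_N$. If $N=0$, then $r\leq1$ and the assertion is clear. Otherwise let the $i$th step replace $x_i$ by $x_i'$.

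The wall of the $i$th step separates $t_0$ from $t_N$. By Lemma \ref{walls}(d), some vertex $y_{j(i)}$ of the geodesic is adjacent to both $x_i$ and $x_i'$, and so is some vertex of $P$. Hence $y_{j(i)}$ is within distance $2$ of $P$.

The variables $x_i'$ and $x_{i+1}$ both lie in $t_i$, so $|j(i+1)-j(i)|\leq3$. In the same way $j(1)\leq2$ and $j(N)\geq r-2$. Therefore every point of the geodesic is within distance $3/2$ of $y$, of $z$, or of some $y_{j(i)}$. So it is within distance $7/2$ of $P$.

A geodesic between arbitrary points of the metric graph $\CG$ either lies in one edge, or is a geodesic between vertices extended by two parts of edges. So the same assertion holds for arbitrary points and continuous paths, with $11/2$ in place of $7/2$. By (G2), $\CG$ is quasi-isometric to a tree. Taking for the path two sides of a geodesic triangle shows that all such triangles are $11/2$-slim.
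\end{proof}

The lower bound in Theorem \ref{dist} needs three lemmas. The first says that the effect of a mutation spreads through a connected seed.

\begin{lem}\label{spread}
Assume that the algebra is connected. Suppose that a geodesic in $\EG$ crosses walls $H$ and $K$, and contains $n-1$ edge-disjoint full subpaths strictly between these crossings. Then $H$ and $K$ are not transverse.
\end{lem}

\begin{proof}
We may assume that the geodesic is $t_0,\dots,t_N$, with walls $H=H_1,\dots,H_N=K$. Let $H_i^-$ be the side of $H_i$ containing $t_0$, and $H_i^+$ the other side. Number the variables of $t_0$, carry the numbering along the path, and let $k_i$ be the direction of step $i$.

Call step $1$ \emph{dependent}, and put $J_1=\{k_1\}$. For $i\geq2$, call step $i$ dependent if $k_i$ belongs to $J_{i-1}$, or is joined in $t_{i-1}$ to an element of $J_{i-1}$. In that case put $J_i=J_{i-1}\cup\{k_i\}$. Otherwise call the step \emph{independent} and put $J_i=J_{i-1}$.

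If step $i$ is independent, then mutations in directions from $J_{i-1}$ do not change row $k_i$. So step $i$ can be moved backwards through any sequence of such mutations by square moves. By induction, each initial segment of the path can be rearranged so that its independent steps come first and its dependent steps last. The dependent steps keep their order, their directions and their walls.

We claim that $H_i^+\subseteq H_1^+$ for every dependent step $i$. Suppose that $i$ is the first dependent step for which this fails, and take $q\in H_i^+\cap H_1^-$. Then $q\in H_a^-$ for every dependent step $a<i$. Rearrange $t_0,\dots,t_{i-1}$ as above, and let $a$ be its last dependent step. At $t_{i-1}$, the edges in $H_a$ and $H_i$ both lead closer to $q$. By Proposition \ref{descent}(b), the indices $k_a$ and $k_i$ are different and not joined. So a square move puts step $i$ before step $a$, and row $k_i$ is the same in the preceding seed as in $t_{i-1}$. Repeat this with each earlier dependent step. We find that $k_i\notin J_{i-1}$, and that $k_i$ is joined in $t_{i-1}$ to no element of $J_{i-1}$. Thus step $i$ is independent, a contradiction. This proves the claim.

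Next we show that the set $J$ grows during each full subpath, unless it already contains all indices. At the start of the subpath, connectedness gives an index $j\notin J$ joined to an element of $J$. An independent step does not change the entries $b_{jk}$ with $k\in J$. A step in a direction $k\in J$ either keeps $b_{jk}$ nonzero or, if $b_{jk}=0$, leaves row $j$ unchanged. So $j$ remains joined to an element of $J$ as long as $J$ does not grow. A full subpath contains a step in direction $j$, and $J$ grows at that step at the latest.

It follows that $J_{N-1}=\{1,\dots,n\}$, so step $N$ is dependent. By the claim $H_1^-\cap H_N^+$ is empty, and the two walls are not transverse.
\end{proof}

\begin{lem}\label{bridge}
If every wall crossed by a path $u_0,\dots,u_L$ in $\EG$ meets $\St(y)$, then the path is not full.
\end{lem}

\begin{proof}
A wall with label $y$ does not meet $\St(y)$. So if $y\in u_0$, then $y$ is never removed and we are done.

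Otherwise let $u_0=v_0,\dots,v_r$ be a shortest path from $u_0$ to $\St(y)$, with walls $K_1,\dots,K_r$. We show that none of them meets $\St(y)$. Suppose that one does, and let $K_i$ be the last such wall. Then $i<r$, since $K_r$ has label $y$. Choose $q\in\St(y)$ on the same side of $K_i$ as $v_0$. For $a>i$, the seed $q$ is on the same side of $K_a$ as $v_r$. So both edges of the path at $v_i$ lead from $v_i$ closer to $q$. By Proposition \ref{descent}(b), a square move interchanges the crossings of $K_i$ and $K_{i+1}$. Repeating this, we move the crossing of $K_i$ to the end of the path. Since $y$ is not a label of $K_i$, the next-to-last seed now contains $y$. This contradicts the minimality of $r$.

Thus $K=K_1$ has an edge at $u_0$ and separates $u_0$ from all of $\St(y)$. Let $x$ be the label of $K$ which lies in $u_0$. Suppose inductively that $u_a$ is the $x$-end of an edge of $K$, where $a<L$. The wall $H$ of the edge from $u_a$ to $u_{a+1}$ meets $\St(y)$. So $H\neq K$, and $H$ separates $u_a$ from some $q\in\St(y)$. The edges of $H$ and $K$ at $u_a$ both lead closer to $q$, so they span a square. Hence $u_{a+1}$ is also the $x$-end of an edge of $K$. We conclude that $x\in u_L$.
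\end{proof}

\begin{lem}\label{separate}
Assume that the algebra is connected. Suppose that a geodesic in $\EG$ crosses walls $H$ and $H'$, and contains $2n-1$ edge-disjoint full subpaths strictly between these crossings. Then no star is met by both $H$ and $H'$, and no wall is transverse to both.
\end{lem}

\begin{proof}
Let $P$ be the middle one of the full subpaths. By Lemma \ref{spread}, no wall crossed by $P$ is transverse to $H$ or to $H'$. Let $p$ and $p'$ be ends of the edges of the geodesic in $H$ and $H'$, respectively. Every wall crossed by $P$ separates $p$ from $p'$.

Suppose that $H$ and $H'$ both meet $\St(y)$. By Lemma \ref{walls}(a), we can go from $p$ to $\St(y)$ crossing only walls transverse to $H$. Likewise we can go from $p'$ to $\St(y)$ crossing only walls transverse to $H'$. Since $\St(y)$ is connected, every wall crossed by $P$ must meet $\St(y)$. This contradicts Lemma \ref{bridge}.

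Finally, if a wall with label $y$ were transverse to both $H$ and $H'$, then both would meet $\St(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $P_1,\dots,P_m$ be edge-disjoint full subpaths, in order. Choose one wall crossed by each of $P_1,P_{2n+1},P_{4n+1},\dots$. This gives $\lceil m/2n\rceil$ walls separating $s$ from $t$. By Lemma \ref{walls}(d), each of them meets the star of a vertex on a fixed geodesic from $y$ to $z$ in $\CG$. By Lemma \ref{separate}, these vertices are distinct. Hence $d(y,z)+1\geq m/2n$.

For the upper bound, cut off the shortest full initial subpath, and repeat this as long as possible. We get $m'\leq m$ full subpaths and a remainder which is not full. In each of the $m'$ subpaths, the next-to-last seed shares a variable with the first seed and also with the last. So there is a sequence of $2m'+2$ seeds from $s$ to $t$ in which consecutive seeds share a variable. Hence $d(y,z)\leq2m'+2$.

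To see that the diameter is infinite, consider a geodesic from $s$ to $t$ and a variable $x\in t$. We can extend the geodesic so that $x$ is removed. If mutation at $x$ leads away from $s$, we perform it. Otherwise choose $w\in t$ joined to $x$. By Proposition \ref{descent}(b), mutation at $w$ leads away from $s$, and we perform it. In the new seed, mutation at $w'$ leads closer to $s$, and $w'$ is joined to $x$. So mutation at $x$ now leads away from $s$, and we perform it. A removed variable never returns, by Proposition \ref{descent}(d). Repeating this gives geodesics with $m$ arbitrarily large.
\end{proof}

We come to the application. In the terminology of \cite{I}, an element of $\Gamma$ is cluster-pseudo-Anosov if no positive power of it fixes a point of the cluster complex. Equivalently, no positive power of it fixes a variable. For mapping class groups, the counterparts of the following statements are in \cite{MM} and \cite{BF}.

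\begin{thm}\label{lox}
Consider a connected right-angled cluster algebra of rank $n$. An element $\gamma\in\Gamma$ is loxodromic on $\CG$ if and only if no positive power of $\gamma$ fixes a cluster variable. In that case its translation length is at least $1/(2n^2)$, it is WPD, and $\Gamma$ is virtually cyclic or acylindrically hyperbolic.
\end{thm}

\begin{proof}
If a positive power of $\gamma$ fixes a variable, then the translation length is $0$. Assume that no positive power does. Then $\gamma$ fixes no seed. Also, no nonzero power of $\gamma$ preserves a wall, since its square would fix the labels. By Theorem \ref{cube} and (G3), $\gamma$ translates a bi-infinite geodesic $A$ in $\EG$. Fix a seed $t$ on $A$ and a variable $y\in t$.

Suppose that a variable $x$ lies in both $t$ and $\gamma^nt$. By Proposition \ref{descent}(d), it lies in $\gamma^jt$ for $0\leq j\leq n$. Then the $n+1$ variables $\gamma^{-j}x$ all lie in $t$, so two of them coincide, contrary to our assumption. Thus the segment of $A$ from $t$ to $\gamma^nt$ is full, and so are its translates. Theorem \ref{dist} gives
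\[
d(y,\gamma^{nN}y)\geq \frac{N}{2n}-1
\]
for all $N\geq1$. So the translation length is at least $1/(2n^2)$.

To prove WPD, fix $r$. Choose two walls crossed by $A$ which satisfy the hypothesis of Lemma \ref{separate}. Let $H,H'$ be their images under $\gamma^M$, and put $u=\gamma^{2M}t$ and $z=\gamma^{2M}y$. Since $\gamma$ is loxodromic, we can choose $M$ so large that $H$ and $H'$ separate $t$ from $u$, and their labels are at distance greater than $r+1$ from both $y$ and $z$. Let $P$ be the segment of $A$ from $t$ to $u$, and $L$ its length.

Suppose that $g\in\Gamma$ moves both $y$ and $z$ by at most $r$. By Lemma \ref{walls}(d), neither $H$ nor $H'$ separates $t$ from $gt$, or $u$ from $gu$. So $gP$ crosses both walls. Let $p,p'$ be ends of the edges of $P$ in $H,H'$, and let $q,q'$ be the ends on the same sides of the edges of $gP$ in $H,H'$.

A wall separating $p$ from $q$ is transverse to $H$, by Lemma \ref{walls}(a). It is therefore not transverse to $H'$, and so it does not separate $p'$ from $q'$. Hence it separates $p$ from $p'$, or $q$ from $q'$. This gives $d_\EG(p,q)\leq2L$, and so $d_\EG(t,gt)\leq4L$. Since $\EG$ is locally finite and seed stabilizers are finite, there are only finitely many such $g$. Thus $\gamma$ is WPD, and the last assertion follows from Theorem \ref{hyp} and (G4).
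\end{proof}

\section{Concluding remarks}

Kim and Yamazaki \cite{KY} studied the question of whether all closed paths in an exchange graph are consequences of relations involving two variables. They gave counterexamples in general. Proposition \ref{descent}(c) answers the question positively for all right-angled algebras, acyclic or not. In particular, if $|b_{ij}b_{ji}|\geq4$ for all $i\neq j$ in every seed, then the exchange graph is the $n$-regular tree.

Coefficients of geometric type cause no difficulty for Theorems \ref{cube}, \ref{hyp} and \ref{dist}. One sets the frozen variables equal to $1$ in the definition of $|x|$, leaves them out of $\CG$, and argues in the same way.

Our method stops at the right-angled case. When $|b_{ij}b_{ji}|\in\{1,2,3\}$, the two mutations can both be descending, and Theorem \ref{cube} shows that $\CC$ is then not simply connected. In particular, we have not decided whether the cluster complex of every acyclic quiver is hyperbolic. Theorem \ref{hyp} covers the acyclic quivers in which no two vertices are connected by exactly one arrow.

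\end{document}
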